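\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of the GIT Factorization Theorem for Projective Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yi Hu: birational projective
varieties with finite quotient singularities are geometric GIT
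quotients of one smooth projective $(\GL_n\times\C^*)$-variety. After
a finite Galois cover, the construction takes place in a space of
matrices, where stability is read off from maximal minors. It needs
no section rings, no stacks and no Kirwan desingularization. The
factorization into weighted blowups and blowdowns then follows by
crossing walls.
\end{abstract}
\maketitle

\section{Statements of Results}

All varieties are irreducible and defined over $\C$. A variety has
\emph{finite quotient singularities} if it is \'etale locally the
quotient of a smooth variety by a finite group.

\begin{thm}\label{thm:GIT}
Let $\phi\colon X\dashrightarrow Y$ be a birational map of projective
varieties of dimension $n\ge1$ with finite quotient singularities, and
put $G=\GL_n\times\C^*$. There exist a smooth projective $G$-variety
$M$ and two $G$-linearizations $\cL_1,\cL_2$ of one very ample line
bundle $\cL$ on $M$ with the following properties.
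\begin{enumerate}
\item $M^{ss}(\cL_i)=M^s(\cL_i)$ for $i=1,2$.
\item $M^s(\cL_1)/G\cong X$ and $M^s(\cL_2)/G\cong Y$, and the induced
birational map between these geometric quotients is $\phi$.
\item $\cL_2$ is the twist of $\cL_1$ by a character of the factor
$\C^*$, and their common restriction $\underline{\cL}$ to $\GL_n$
satisfies $M^{ss}(\underline{\cL})=M^s(\underline{\cL})$.
\end{enumerate}
\end{thm}

(If $X$ and $Y$ are points, take $\GL_1\times\C^*$ acting on
$\PP^1\times\PP^1$.) Varying the character gives the factorization
theorem. Weighted blowups are recalled in \S3.

\begin{thm}\label{thm:WFT}
The map $\phi$ is a composition of GIT wall-crossings
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l=Y$$
between geometric quotients of $M$. Each of them is given by two
weighted blowups $X_{j-1}\leftarrow\widetilde X_j\rightarrow X_j$ of
projective varieties with finite quotient singularities.
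\end{thm}

These theorems are due to Hu \cite{Hu}, who states the first one for
a birational morphism. They extend the results of W{\l}odarczyk
\cite{Wl} and Hu--Keel \cite{HK} on smooth varieties. The only earlier
proof of Theorem \ref{thm:GIT} that we know is Hu's. It builds a
$\C^*$-variety from the finitely generated bigraded ring of \cite{HK},
presents an open subset as a $\GL_n$-quotient by a $\C^*$-equivariant
form of \cite{EHKV}, and compactifies while keeping control of the
stable loci. It then resolves the singularities, and finally obtains
(3) by running Kirwan's iterated blowups \cite{Ki} equivariantly. Finer
factorizations are known for Deligne--Mumford stacks (see \cite{Be},
\cite{BR}), but they rest on \cite{AKMW} and on destackification.

We keep Hu's resolution step and replace all the others by taking the
closure of one explicit set of matrices. For $\GL_n$ acting on matrices
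with $n$ rows, ``semistable'' and ``stable'' both mean ``of rank $n$''.
We put the orbifold structures of $X$ and $Y$ into a finite group
commuting with $G$, and dividing by a finite group creates no strictly
semistable points. So (3) holds from the start. Apart from textbook
material, the one result quoted in \S2 is equivariant resolution of
singularities.

The individual devices are not new. Joining $X$ to $Y$ by a
$\C^*$-action on graded spaces of sections comes from \cite{Th},
\cite{Wl} and \cite{HK}, and it is remarked in \cite{HK} that this
works for birational maps as well as morphisms. A Galois cover
dominating all charts appears in \cite{Se} and \cite{Mu}. The
smoothness of the frame bundle of an orbifold is classical, and it
underlies \cite[Theorem 2.18]{EHKV}. Taking closures in a Grassmannian
is the usual way to extend a vector bundle. Lemma \ref{lem:rel} is due
to Reichstein \cite{Re} (see also \cite{Hu96}), and \S3 is the standard
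wall-crossing argument of \cite{DH}, \cite{Th} and \cite{Wl}. Our
contribution is the construction that combines them.

\section{Proof of Theorem \ref{thm:GIT}}

\subsection*{Step 1: a Galois cover}
Use $\phi$ to identify $\C(X)$ and $\C(Y)$ with one field $K$. Cover
$X$ by finitely many \'etale maps $U/H\to X$, where $U$ is a smooth
affine variety and $H$ is a finite group of automorphisms of $U$. By
the Chevalley--Shephard--Todd theorem we may assume that $H$ acts
freely outside a subset of codimension at least two. Do the same for
$Y$. Choose a finite Galois extension $K'/K$, with group $\Gamma$,
containing the function fields of all these $U$. Let $\pi\colon X'\to X$
and $Y'\to Y$ be the normalizations in $K'$, so that $X'/\Gamma=X$ and
$Y'/\Gamma=Y$.

For a vector bundle $E$ of rank $n$, let $\Fr(E)$ be the principal
$\GL_n$-bundle of pairs $(x,e)$, where $e$ is an isomorphism from the
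fiber of $E$ at $x$ to $\C^n$.

\begin{lem}\label{lem:frame}
The $\Gamma$-equivariant sheaf $\cT_X=(\pi^*\Omega_X)^\vee$ on $X'$ is
locally free of rank $n$, and $\Fr(\cT_X)/\Gamma$ is smooth. The same
holds for $Y$.
\end{lem}

\begin{proof}
Both claims can be checked after base change to a chart $S=U/H$. The
group $\Gamma$ permutes the components of the normal scheme
$X'\times_XS$ transitively. One of them is the normalization $C$ of $S$
in $K'$, with stabilizer $\Gamma_S=\Gal(K'/\C(S))$. There is a finite
map $q\colon C\to U$, which is the quotient by the kernel of
$\Gamma_S\to H$. Since $U\to X$ is \'etale outside codimension two, the
natural map $q^*T_U\to\cT_X|_C$ is an isomorphism outside codimension
two. Both sheaves are reflexive, so it is an isomorphism. Hence $\cT_X$
is locally free, and
$$(\Fr(\cT_X)/\Gamma)\times_XS=(C\times_U\Fr(T_U))/\Gamma_S=\Fr(T_U)/H.$$
An automorphism of $U$ of finite order that fixes a point and its
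tangent space is the identity. So $H$ acts freely on $\Fr(T_U)$, and
the quotient is smooth.
\end{proof}

\subsection*{Step 2: spaces of sections}
There are effective very ample divisors $D_X$ on $X$ and $D_Y$ on $Y$
such that $\phi$ identifies $X\setminus D_X$ and $Y\setminus D_Y$ with
one variety $V$. Indeed, on each of $X$ and $Y$ take the complement of
a hypersurface section, inside the locus where $\phi$ is an
isomorphism. These two affine open sets contain a nonempty open set $V$
that is principal in both, and $V$ is again the complement of a
hypersurface section in $X$ and in $Y$. We use the same letters for the
pullbacks of $D_X$ and $D_Y$ to $X'$ and $Y'$, which are ample.

Put $E_X=\cT_X(cD_X)$ and $E_Y=\cT_Y(cD_Y)$. We take $c$ so large that
these bundles are globally generated and their sections embed $X'$ and
$Y'$ in Grassmannians. Since $\cO(D_X)$ is locally trivial on $X$, the
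variety $\Fr(E_X)/\Gamma$ is still smooth, and likewise for $Y$. On the
preimage $V'$ of $V$, the bundles $E_X$ and $E_Y$ restrict to the same
$\Gamma$-bundle $E$. For $0\le i\le k$, define a $\Gamma$-module
$$A_i=H^0\bigl(X',E_X(iD_X)\bigr)\cap H^0\bigl(Y',E_Y((k-i)D_Y)\bigr)
\ \subset\ H^0(V',E).$$
Every section over $V'$ has poles of finite order along $D_X$ and
$D_Y$. So we can fix $k\ge2$ large enough that
$$A_i=H^0\bigl(X',E_X(iD_X)\bigr),\qquad
A_{k-i}=H^0\bigl(Y',E_Y(iD_Y)\bigr)\qquad\text{for } i=0,1.$$

\subsection*{Step 3: matrices}
Let
$$R=\bigoplus_{i=0}^k\Hom(A_i,\C^n)\ \subset\ P=\PP(\C\oplus R),$$
where $R$ is the affine chart on which the first coordinate $z$ equals
$1$. We regard $r=(r_0,\dots,r_k)\in R$ as a matrix with $n$ rows,
divided into blocks. Let $(g,t)\in G$ act by $r_i\mapsto t^igr_i$. This
commutes with the action of $\Gamma$. Each $n\times n$ minor has a
$\C^*$-weight, the sum of the block indices of its columns.

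For $\theta\in\Q$, let $L(\theta)$ be the fractional linearization of
$\cO_P(n+1)$ for which the invariant sections of $L(\theta)^m$ are the
forms $F$ of degree $m(n+1)$ with
$$F(z,(g,t)r)=(\det g)^m\,t^{m\theta}F(z,r).$$
Its restriction $\underline L$ to $\GL_n$ does not depend on $\theta$.
The $\SL_n$-invariants of a matrix are generated by its maximal minors.
So these forms are spanned by the products of $z^m$ with $m$ minors of
total weight $m\theta$. For $\underline L$ the condition on the weight
is dropped. It follows that $P^{ss}(\underline L)$ is the set of
$r\in R$ of rank $n$, and that $P^{ss}(L(\theta))$ is the set of
$r\in R$ having a nonzero minor of weight $\le\theta$ and a nonzero
minor of weight $\ge\theta$. For $\theta_1=\frac12$ and
$\theta_2=nk-\frac12$ this gives
\begin{align*}
P_1:=P^{ss}(L(\theta_1))&=\{r\in R:\ \rk r_0=n,\ (r_1,\dots,r_k)\ne0\},\\
P_2:=P^{ss}(L(\theta_2))&=\{r\in R:\ \rk r_k=n,\ (r_0,\dots,r_{k-1})\ne0\}.
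\end{align*}
The group $\GL_n$ acts freely on $P^{ss}(\underline L)$, and $G$ acts
with finite stabilizers on $P_1$ and $P_2$. Hence \emph{for each of
$\underline L$, $L(\theta_1)$ and $L(\theta_2)$, every semistable point
is stable.}

Now consider the $(G\times\Gamma)$-equivariant map
$$\iota\colon\Fr(E)\times\C^*\longrightarrow R,\qquad
\iota(x,e,t)_i\colon\ a\longmapsto t^i\,e(a(x))\quad(a\in A_i),$$
and let $W'\subset P$ be the closure of its image.

\begin{lem}\label{lem:ends}
The variety $W'\cap P_1$ is a $\Gamma$-equivariant principal $G$-bundle
over $X'$, and $(W'\cap P_1)/\Gamma$ is smooth. The same holds for
$W'\cap P_2$ over $Y'$. Both projections send $\iota(x,e,t)$ to $x$.
\end{lem}

\begin{proof}
Let $\Lambda\to X$ be the total space of $\cO_X(-D_X)$. A point of
$\Fr(E_X)\times_X\Lambda$ is a triple $(x,e,\tau)$, where $\tau$ is a
linear form on the fiber of $\cO(D_X)$ at $x$. Since $A_i$ consists of
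sections of $E_X(iD_X)$, the formula
$r_i(a)=(e\otimes\tau^{\otimes i})(a(x))$ defines an equivariant
morphism
$$j\colon\Fr(E_X)\times_X\Lambda\longrightarrow
R^\circ=\{r\in R:\rk r_0=n\}.$$
Over $V$ the form $\tau$ is just a number $t$, so $j$ extends $\iota$.

The map $j$ is a closed embedding. Indeed, the block $r_0$ embeds
$\Fr(E_X)$ as a closed subvariety of the space of surjections
$A_0\to\C^n$, because this map is a base change of the embedding of
$X'$ in the Grassmannian. Next, $A_1$ generates $E_X(D_X)$, so the
block $r_1$ embeds $\Fr(E_X)\times_X\Lambda$ as a line subbundle of
$\Fr(E_X)\times\Hom(A_1,\C^n)$. Thus $(r_0,r_1)$ is already a closed
embedding, and hence so is $j$.

The image of $\iota$ is dense in the image of $j$, so the latter is
$W'\cap R^\circ$. On it, $(r_1,\dots,r_k)$ vanishes exactly where
$\tau=0$. Writing $\Lambda^\times$ for the complement of the zero
section, we get
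$$W'\cap P_1\cong\Fr(E_X)\times_X\Lambda^\times.$$
This is a principal $G$-bundle over $X'$. Its quotient by $\Gamma$ is a
$\C^*$-bundle over the smooth variety $\Fr(E_X)/\Gamma$.

The substitutions $i\mapsto k-i$ and $(e,t)\mapsto(t^ke,t^{-1})$,
together with the automorphism $(g,t)\mapsto(t^kg,t^{-1})$ of $G$,
exchange the roles of $X$ and $Y$.
\end{proof}

\subsection*{Step 4: dividing by $\Gamma$ and resolving}
We recall the Hilbert--Mumford criterion \cite[\S2.1]{GIT}. Let a
connected reductive group with maximal torus $T$ act on a projective
variety with an ample linearization $L$. The weight $\mu^L(x,\lambda)$
is additive in $L$ and compatible with pullback. As a function of the
one-parameter subgroup $\lambda$ of $T$, it is a maximum of rational
linear forms taken from a finite set independent of $x$. The point $x$
is semistable (resp.\ stable) if and only if $\mu^L(gx,\lambda)\ge0$
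(resp.\ $>0$) for all $g$ and all $\lambda\ne0$.

\begin{lem}\label{lem:rel}
Let $f\colon M\to W$ be an equivariant morphism of projective
varieties, and let $Q$ and $L$ be ample linearizations on $M$ and $W$.
If $W^{ss}(L)=W^s(L)$, then for $m\gg0$ the semistable and stable loci
of $f^*L^m\otimes Q$ both equal $f^{-1}(W^s(L))$.
\end{lem}

\begin{proof}
The weight function of $x\in M$ is
$m\,\mu^L(f(x),\cdot)+\mu^Q(x,\cdot)$, and only finitely many pairs of
summands occur as $x$ varies. If the first summand is positive on the
unit sphere, then by compactness so is the sum for $m\gg0$. If it is
negative at some $\lambda$, then so is the sum for $m\gg0$. One bound
on $m$ serves for all $x$, and the criterion gives the claim.
\end{proof}

Let $W=W'/\Gamma$. This is a projective $G$-variety, defined by the
$\Gamma$-invariants in the homogeneous coordinate ring of $W'$. A
power of $\cO_{W'}(n+1)$ descends, with its linearizations, to an ample
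line bundle on $W$. We keep the names $L(\theta)$ and $\underline L$
for these. By the criterion, a point of $W$ is (semi)stable exactly
when its preimages in $P$ are. So on $W$, too, semistable points are
stable for $\underline L$, $L(\theta_1)$ and $L(\theta_2)$, and
$$W_i:=W^s(L(\theta_i))=(W'\cap P_i)/\Gamma.$$
By Lemma \ref{lem:ends}, the open sets $W_1$ and $W_2$ are smooth,
their quotients by $G$ are $X'/\Gamma=X$ and $Y'/\Gamma=Y$, and the
induced birational map is $\phi$.

By equivariant resolution \cite[3.9.1 and 3.36]{Ko}, there are a smooth
projective $G$-variety $M$ and a birational $G$-morphism
$f\colon M\to W$ that is an isomorphism over the smooth locus of $W$.
Since $G$ is connected, $M$ carries an ample $G$-linearized line bundle
$Q$ \cite[Corollary 1.6]{GIT}. Put
$$\cL(\theta)=f^*L(\theta)^m\otimes Q,\qquad
\cL_i=\cL(\theta_i),\qquad
\underline{\cL}=f^*\underline L^{\,m}\otimes Q,$$
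with $m$ so large that Lemma \ref{lem:rel} applies to $\cL_1$, $\cL_2$
and $\underline{\cL}$. Then
$M^{ss}(\cL_i)=M^s(\cL_i)=f^{-1}(W_i)\cong W_i$, which gives (1) and
(2). Also $M^{ss}(\underline{\cL})=M^s(\underline{\cL})$, and the
$\cL(\theta)$ differ only by characters of $\C^*$, which gives (3).
After passing to a common power, $\cL_1$ and $\cL_2$ are genuine
linearizations of one very ample line bundle. Theorem \ref{thm:GIT} is
proved. \qed

\medskip
As in \cite{Hu}, one may divide by $\GL_n$ first.

\begin{cor}\label{cor:B}
The projective $\C^*$-variety $B=M^s(\underline{\cL})/\GL_n$ has finite
quotient singularities, and $X$ and $Y$ are geometric GIT quotients of
$B$ by $\C^*$.
\end{cor}

\section{Proof of Theorem \ref{thm:WFT}}

Let $\C^*$ act linearly with positive weights on a nonzero vector space
$N$. The weighted blowup of $N$ is the map
$$\bigl((N\setminus0)\times\C\bigr)/\C^*\longrightarrow N,\qquad
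[u,s]\longmapsto s\cdot u,$$
where $\sigma(u,s)=(\sigma\cdot u,\sigma^{-1}s)$ and $0\cdot u=0$. We
may multiply this map by a smooth variety, and then divide by a finite
group acting on both factors, linearly and preserving weights on $N$.
A projective birational morphism is a \emph{weighted blowup} if,
\'etale locally on its target, it is an isomorphism or a map of this
form.

\subsection*{The walls}
The set $M^{ss}(\cL(\theta))$ is the preimage of a semistable locus
$B^{ss}(\theta)$ for the action of $\C^*$ on $B$. For $b\in B$ put
$b_0=\lim_{t\to0}tb$ and $b_\infty=\lim_{t\to\infty}tb$. Embed $B$ in a
projective space with $\C^*$ acting diagonally. Up to an increasing
affine change of parameter, the $\theta$ for which $b$ is semistable
form the closed interval spanned by the weights of the nonzero
coordinates of $b$. The point $b$ is stable in the interior of this
interval. The lower and upper ends are the only values at which $b_0$
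and $b_\infty$, respectively, are semistable.

Call $\theta$ a wall if some fixed point is $\theta$-semistable. There
are finitely many walls, and $\theta_1,\theta_2$ are not among them.
Between consecutive walls the semistable locus is constant and equals
the stable locus. So it suffices to cross one wall
$\theta\in(\theta_1,\theta_2)$. For small $\epsilon>0$, put
$$B^\pm=B^s(\theta\pm\epsilon),\qquad X_\pm=B^\pm/\C^*,\qquad
Z=B^{ss}(\theta)/\!/\C^*.$$
A point $b\in B^{ss}(\theta)$ lies in $B^+$ (resp.\ $B^-$) exactly when
$b_\infty$ (resp.\ $b_0$) is not in $B^{ss}(\theta)$. The set
$B^s(\theta)=B^+\cap B^-$ is dense, since it contains
$B^s(\theta_1)\cap B^s(\theta_2)$. So the natural maps $X_\pm\to Z$ are
birational, and they are isomorphisms outside the image $\Sigma$ of the
semistable fixed points.

Let $\widetilde X$ be the normalization of the closure of
$B^s(\theta)/\C^*$ in $X_-\times_ZX_+$. It is projective. We must show
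that $\widetilde X\to X_\pm$ are weighted blowups, and this can be
checked \'etale locally on $Z$ near a point of $\Sigma$.

\subsection*{The local model}
Let $x\in M$ lie over a $\theta$-semistable fixed point of $B$. Its
orbit is closed in $M^{ss}(\cL(\theta))$. Its stabilizer $H$ maps onto
$\C^*$, and by Theorem \ref{thm:GIT}(3) the kernel $\Delta=H\cap\GL_n$
is finite. So the identity component of $H$ is a one-dimensional torus.
It is central, because all commutators in $H$ lie in $\Delta$.
Parametrize it by $\lambda$, so that $\lambda(t)$ maps to a positive
power of $t$. Decompose the normal space to the orbit as
$N=N_-\oplus N_0\oplus N_+$ by the signs of the weights of $\lambda$.

Luna's slice theorem \cite{Lu} says that, \'etale locally on $Z$ near
the image of $x$, the map $M^{ss}(\cL(\theta))\to Z$ is $G$-isomorphic
to $G\times^HN\to N/\!/H$. Thus $B^{ss}(\theta)$ becomes $N/\Delta$,
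and the description of $B^\pm$ by limits gives
$$X_\pm=\{(u_-,u_0,u_+)\in N:\ u_\pm\ne0\}/H.$$
Both $N_+$ and $N_-$ are nonzero, since $B^+$ and $B^-$ are dense. The
fiber of $X_\pm\to Z$ over the image of $x$ is $(N_\pm\setminus0)/H$, a
weighted projective space divided by $\Delta$. This is the GIT
wall-crossing flip of \cite{DH} and \cite{Th}.

Now let $\Omega=(N_-\setminus0)\times N_0\times(N_+\setminus0)\times\C$.
Let $H$ act on the first three factors, and let $\sigma\in\C^*$ act by
$$\sigma(u_-,u_0,u_+,s)=(\lambda(\sigma^{-1})u_-,\,u_0,\,u_+,\,\sigma^{-1}s).$$
The quotient $\widetilde\Omega=\Omega/(H\times\C^*)$ is a finite
quotient of a simplicial toric variety. It maps to $X_+$ and $X_-$ by
$$\beta_+=(\lambda(s^{-1})u_-,\,u_0,\,u_+),\qquad
\beta_-=(u_-,\,u_0,\,\lambda(s)u_+).$$
Both formulas extend regularly to $s=0$. The map
$\beta_+\colon\Omega/\C^*\to\{u_+\ne0\}$ is the weighted blowup of
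$N_-$ multiplied by $N_0\times(N_+\setminus0)$. Taking a slice for $H$
in this last factor, where the stabilizers are finite, we see that
$\widetilde\Omega\to X_+$ is a weighted blowup. The same argument
applies to $\beta_-$, with $\C^*$ replaced by the subgroup
$\{(\lambda(\sigma),\sigma)\}$ of $H\times\C^*$.

For $s\ne0$ we have $\beta_-=\lambda(s)\beta_+$. So the proper map
$(\beta_-,\beta_+)\colon\widetilde\Omega\to X_-\times_ZX_+$ identifies
$\{s\ne0\}$ with the quotient of the stable locus. On $\{s=0\}$ it has
finite fibers, since it determines $u_0$ and the $\lambda$-orbits of
$u_-$ and $u_+$ up to finitely many choices. As $\widetilde\Omega$ is
normal, it is the local model of $\widetilde X$. Theorem \ref{thm:WFT}
is proved. \qed

\begin{rem}
In \cite{Hu} this step is referred to \cite[Theorem 4.2.7]{DH}, which
concerns diagonalizable stabilizers $H$. We have argued directly
because $\Delta$ cannot in general be abelian. By the slice theorem, a
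stable point with nonabelian stabilizer stays stable across any wall
whose groups $H$ are abelian. Such walls therefore cannot remove a
nonabelian quotient singularity.
\end{rem}

\end{document}
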